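# A contraction proof of the Bartolucci–Jevnikar theorem for the plasma problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartolucci and Jevnikar proved that, below a threshold given by a Sobolev constant, the superlinear plasma problem has a unique solution, whose boundary value and energy are monotone in the parameter. We give a short proof of their full theorem. The mass constraint makes the problem a global contraction of $H^1_0$, and one Cauchy–Schwarz estimate yields existence, uniqueness, nondegeneracy and monotonicity. The proof needs no nonlocal spectral theory, no uniform a priori bounds and no continuation argument. It also improves their bound for the absence of a free boundary by a factor $p$.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded connected open set of class $C^3$ with $|\Omega|=1$. Let $1\le p<\frac N{N-2}$, where any finite $p\ge1$ is allowed if $N=2$. Fix $r\in(0,1)$ and put
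$$X=\{\psi\in C^{2,r}(\overline\Omega):\psi=0\text{ on }\partial\Omega\}.$$
For $\lambda\ge0$ we seek $(\alpha,\psi)\in\mathbb R\times X$ such that
$$
-\Delta\psi=(\alpha+\lambda\psi)_+^p\quad\text{in }\Omega,\qquad \int_\Omega(\alpha+\lambda\psi)_+^p=1. \tag{$P_\lambda$}
$$
By the strong maximum principle, every solution has $\psi>0$ in $\Omega$. The problem studied in [1] is $(P_\lambda)$ with the extra requirement $\alpha\ge0$. Solutions with $\alpha<0$ have a free boundary inside $\Omega$.

Let $H=H^1_0(\Omega)$, with inner product $\langle u,w\rangle=\int\nabla u\cdot\nabla w$ and norm $\|\cdot\|$. We write $\|\cdot\|_s$ for the $L^s(\Omega)$ norm, $q\in(1,\infty]$ for the conjugate exponent of $p$, and $G$ for the inverse of $-\Delta$ with Dirichlet conditions. The *energy* of a solution is $E=\frac12\|\psi\|^2$. Set
$$
\Lambda=\inf_{w\in H\setminus\{0\}}\frac{\|w\|^2}{\|w\|_{2p}^2},
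$$
$$
\lambda^*=\sup\{\lambda>0:\ (P_\mu)\text{ has no solution with }\alpha=0\text{ for any }\mu\in[0,\lambda)\}.
$$
Primes denote derivatives in $\lambda$. Analyticity at an endpoint of an interval means that the map has an analytic extension across that endpoint.

The main theorem of [1] is the following.

**Theorem A (Bartolucci–Jevnikar).**

1. *$\lambda^*\ge\Lambda/p$, with equality if and only if $p=1$.*
2. *For each $\lambda\in[0,\Lambda/p)$ there is exactly one solution $(\alpha_\lambda,\psi_\lambda)$ with $\alpha_\lambda\ge0$.*
3. *These solutions form a simple real analytic curve in $\mathbb R\times X$, along which $\alpha_\lambda>0$, $\alpha_\lambda'<0$ and $E_\lambda'>0$.*
4. *The curve extends continuously to $\lambda=\Lambda/p$. The limit of $\alpha_\lambda$ there is zero if and only if $p=1$.*
5. *As $\lambda\to0^+$, we have $\alpha_\lambda=1+O(\lambda)$, $\psi_\lambda=G[1]+O(\lambda)$ and $E_\lambda=E_0(\Omega)+O(\lambda)$. If $\mathbb D$ is the ball of unit volume and $B_1$ the ball of unit radius, then*
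$$E_0(\Omega)=\frac12\int_\Omega G[1]\le E_0(\mathbb D)=\frac{|B_1|^{-2/N}}{2N(N+2)}.$$

The arXiv version of [1] prints $4(N+2)$ in the last denominator. The two expressions agree for $N=2$. For $N\ge3$ the value above is the correct one (see §4), and it implies the printed upper bound for $E_0(\Omega)$.

### Previous work

Uniqueness results for $p=1$ go back to Temam [8], and for globally Lipschitz nonlinearities to Berestycki and Brezis [7].

The proof of Theorem A in [1] develops a spectral theory for a weighted nonlocal linearized operator. It then uses uniform a priori bounds to continue every solution back to $\lambda=0$, which gives uniqueness. The sign of $E'$ comes from an eigenfunction expansion. The positivity of $\alpha$ comes from a limiting argument and a subsolution.

Bartolucci, Jevnikar, Wei and Wu [4] removed the restriction $\alpha\ge0$. They proved uniqueness and monotonicity up to a threshold larger than $\Lambda/p$, defined through the linearizations at all solutions. Bartolucci, Gu, Jevnikar, Wei and Wu [5] treat more general operators and nonlinearities. Both papers retain the scheme of spectral theory, a priori bounds and continuation. In [1, 4, 5] the bound on the positivity threshold for $(P_\lambda)$ in arbitrary dimension is $\Lambda/p$. For $N=2$ a different bound, sharp on the disc, is proved in [2, 3]. Sharp spectral results on balls are in [6].

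### What is new

We use the Sobolev constant modulo additive constants:
$$
[w]=\min_{b\in\mathbb R}\|w-b\|_{2p},\qquad 
\kappa=\frac1p\,\inf_{w\in H\setminus\{0\}}\frac{\|w\|^2}{[w]^2}.
$$

**Theorem B.**

**(a)** *We have $\kappa>\Lambda/p$. For $0\le\lambda<\kappa$, problem $(P_\lambda)$ has exactly one solution $(\alpha_\lambda,\psi_\lambda)$, with no sign condition on $\alpha$.*

**(b)** *Every solution with $0\le\lambda<\Lambda$ has $\alpha>0$, so $\lambda^*\ge\Lambda$. If $p=1$, then $\alpha_\Lambda=0$ and $\lambda^*=\Lambda$.*

**(c)** *Let $J=[0,\min\{\kappa,\Lambda\})$ if $p>1$, and $J=[0,\Lambda]$ if $p=1$. In both cases $J\supset[0,\Lambda/p]$. The map $\lambda\mapsto(\alpha_\lambda,\psi_\lambda)\in\mathbb R\times X$ is real analytic on $J$, and there*
$$
E_\lambda'\ge(\kappa-\lambda)\|\psi_\lambda'\|^2>0,\qquad 
\alpha_\lambda'=-2E_\lambda-\frac{p-1}{p}\,\lambda E_\lambda'<0. \tag{1}
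$$

The main contribution is the proof. The set $\{v:\|v_+\|_p\le1\}$ is convex, so the mass constraint controls the derivative of the nonlinearity along the whole segment between any two normalized functions. The superlinear problem is therefore globally Lipschitz, and Banach's fixed point theorem applies.

To my knowledge, the bound $\lambda^*\ge\Lambda$ and the solution-independent threshold $\kappa$ are also new for $p>1$. I do not claim a longer uniqueness interval than the implicitly defined one of [4].

Several ingredients have antecedents.

- Hölder's inequality combined with the mass constraint is used in [1], at a single solution.
- Subtracting two solutions is the classical approach to Lipschitz nonlinearities.
- Lemma 2 below is a cocoercivity inequality of the type in Baillon and Haddad [9].
- The identity in (1) is implicit in the computation of $\alpha'$ in [1].

We use no result of [1]–[9]. The outside tools are textbook ones: the Sobolev and Rellich embeddings, elliptic regularity and the constant sign of the first Dirichlet eigenfunction [11], the Fredholm alternative, the analytic implicit function theorem [10], and Schwarz symmetrization [12].

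## 2. Two lemmas

The first lemma places the endpoint $\Lambda/p$ strictly inside the contraction range.

**Lemma 1.** $\kappa>\Lambda/p$.

*Proof.* The embedding $H\subset L^{2p}$ is compact, and $[\,\cdot\,]$ is a continuous seminorm on $L^{2p}$. So the supremum $1/(p\kappa)$ of $[w]^2$ over $\|w\|\le1$ is attained at some $w\ne0$. For this $w$,
$$
\frac1{p\kappa}=[w]^2\le\|w\|_{2p}^2\le\|w_+\|_{2p}^2+\|w_-\|_{2p}^2\le\frac{\|w_+\|^2+\|w_-\|^2}{\Lambda}\le\frac1\Lambda .
$$
If $w$ has one sign, the first inequality is strict, because $b\mapsto\int|w-b|^{2p}$ has nonzero derivative at $b=0$. If $w$ changes sign and $p>1$, the second is strict. If $w$ changes sign and $p=1$, the third is strict, because $w$ is not a first Dirichlet eigenfunction. ∎

The second lemma is the key estimate. We apply it three times.

**Lemma 2.** *Let $c\ge0$ be a function with $\|c\|_q\le p$, and let $a\in\mathbb R$ and $h\in H$. Suppose that $f=c\,(a+h)$ satisfies $\int f=0$. Then $z=Gf$ satisfies*
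$$\kappa\|z\|^2\le\langle z,h\rangle .$$

*Proof.* By Hölder's inequality $f$ lies in the dual of $L^{2p}$, so $z\in H$ is well defined. Since $\int f=0$,
$$\langle z,h\rangle=\int fh=\int c\,(a+h)^2 .$$
Choose $b$ with $\|z-b\|_{2p}=[z]$. Using $\int f=0$ again, then the Cauchy–Schwarz and Hölder inequalities, we get
$$
\|z\|^4=\Big(\int c\,(a+h)(z-b)\Big)^2\le\langle z,h\rangle\int c\,(z-b)^2\le\langle z,h\rangle\,p\,[z]^2\le\langle z,h\rangle\,\frac{\|z\|^2}{\kappa}.
$$
This proves the claim, which is trivial if $z=0$. ∎

## 3. Proof of Theorem B

### Step 1. Existence and uniqueness

Let $u\in H$. The function $a\mapsto\int(a+u)_+^p$ is continuous, tends to $0$ at $-\infty$ and to $\infty$ at $+\infty$, and is strictly increasing where it is positive. So it equals $1$ at exactly one point $a(u)$. Define
$$T:H\to H,\qquad T(u)=G\big[(a(u)+u)_+^p\big].$$
Then $(\alpha,\psi)\in\mathbb R\times H$ solves $(P_\lambda)$ weakly if and only if $\psi=T(\lambda\psi)$ and $\alpha=a(\lambda\psi)$.

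Given $u_0,u_1\in H$, put $v_i=a(u_i)+u_i$ for $i=0,1$, and $v_t=(1-t)v_0+tv_1$. Then
$$
(v_1)_+^p-(v_0)_+^p=c\,(v_1-v_0),\qquad c=p\int_0^1(v_t)_+^{p-1}\,dt,
$$
where $s_+^0$ means $\mathbf 1_{\{s>0\}}$. The left side of the first identity has integral $1-1=0$.

By convexity, $\|(v_t)_+\|_p\le1$ for $0\le t\le 1$. Hence $\|(v_t)_+^{p-1}\|_q\le1$, and Minkowski's inequality gives $\|c\|_q\le p$. Lemma 2 therefore applies with $a=a(u_1)-a(u_0)$, $h=u_1-u_0$ and $z=T(u_1)-T(u_0)$. It yields
$$\|T(u_1)-T(u_0)\|\le\kappa^{-1}\|u_1-u_0\|.$$
For $0\le\lambda<\kappa$, the map $\psi\mapsto T(\lambda\psi)$ is thus a contraction of $H$, and it has exactly one fixed point.

The fixed point is classical by the usual bootstrap [11, Theorems 9.15 and 6.14]. If $\psi\in L^s$ with $2p\le s<\infty$, then $\psi\in W^{2,s/p}$. Moreover $\frac ps-\frac2N\le\frac1s-\frac1N$, because $\frac{p-1}{2p}\le\frac1N$. Starting from $s=2p$, finitely many Sobolev embeddings give $\psi\in W^{2,s}$ for all finite $s$. The right side of the equation is then Lipschitz, so $\psi\in X$. Together with Lemma 1, this proves (a).

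### Step 2. Positivity

Suppose that a solution has $\alpha\le0$. Then $w=(\alpha+\lambda\psi)_+$ belongs to $H$, and $\|w\|_p=1$. Testing the equation with $w$ gives
$$
\|w\|^2=\lambda\langle\psi,w\rangle=\lambda\int w^{p+1}\le\lambda\|w\|_p^{p-1}\|w\|_{2p}^2\le\frac\lambda\Lambda\|w\|^2 .
$$
Hence $\lambda\ge\Lambda$.

If $p=1$, then $\Lambda$ is the first Dirichlet eigenvalue. Let $\varphi>0$ be its eigenfunction with $\int\varphi=1$. The pair $(0,\varphi/\Lambda)$ solves $(P_\Lambda)$, and by (a) it is the only solution. This proves (b).

### Step 3. Analyticity

Write $v=\alpha+\lambda\psi$ and define
$$\Phi(\lambda,\alpha,\psi)=\Big(\int v^p-1,\ \ \psi-G[v^p]\Big)\in\mathbb R\times X .$$
If $p=1$, this is a polynomial map on all of $\mathbb R\times\mathbb R\times X$. If $p>1$, we consider it on the open set where $\min_{\overline\Omega}v>0$. It is analytic there, because the series $(v+k)^p=v^p\sum_{n\ge0}\binom pn(k/v)^n$ converges absolutely in the Banach algebra $C^{r}(\overline\Omega)$ for small $k$.

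Let $\lambda\in J$. By (b), the point $(\lambda,\alpha_\lambda,\psi_\lambda)$ lies in the domain of $\Phi$ and is a zero of $\Phi$. At this point put $c=pv^{p-1}$, with $c=1$ if $p=1$. Then $c>0$ and $\|c\|_q=p$. The derivative of $\Phi$ in $(\alpha,\psi)$ is
$$(a,z)\mapsto\Big(\int f,\ \ z-Gf\Big),\qquad f=c\,(a+\lambda z).$$
This is the identity plus a compact operator, since $X\subset C^r(\overline\Omega)$ is compact and $G:C^r(\overline\Omega)\to X$ is bounded.

If $(a,z)$ is in its kernel, Lemma 2 with $h=\lambda z$ gives $\kappa\|z\|^2\le\lambda\|z\|^2$. So $z=0$, and then $a\int c=0$ gives $a=0$. By the Fredholm alternative, the derivative is invertible.

The analytic implicit function theorem [10, Theorem 4.5.4] now shows that the nearby zeros of $\Phi$ form the graph of an analytic function of the parameter. For nearby parameters $\mu\in J$, this function equals $(\alpha_\mu,\psi_\mu)$:

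- If $p>1$, a zero of $\Phi(\mu,\cdot,\cdot)$ solves $(P_\mu)$, and (a) applies.
- If $p=1$, the map $\Phi(\mu,\cdot,\cdot)$ is affine with invertible linear part, so $(\alpha_\mu,\psi_\mu)$ is its only zero.

### Step 4. Monotonicity

Keep $v$ and $c$ as in Step 3, and drop the subscript $\lambda$. Differentiating $\Phi=0$ along the curve gives
$$\psi'=Gf,\qquad\int f=0,\qquad\text{where }f=c\,(\alpha'+\psi+\lambda\psi').$$
Here $\psi'\ne0$. Otherwise $f=0$, so $\psi$ would be the constant $-\alpha'$, contradicting $\int(-\Delta\psi)=1$. Lemma 2 with $h=\psi+\lambda\psi'$ now gives
$$E'=\langle\psi',\psi\rangle\ge(\kappa-\lambda)\|\psi'\|^2>0 .$$

Next we compute $\int fv$ in two ways. Since $\int f=0$,
$$\int fv=\lambda\int f\psi=\lambda E'.$$
Since $cv=pv^p$, $\int v^p=1$ and $v^p=-\Delta\psi$,
$$\int fv=p\int v^p(\alpha'+\psi+\lambda\psi')=p\,(\alpha'+2E+\lambda E').$$
Equating the two expressions gives the formula for $\alpha'$ in (1). It is negative because $E>0$ and $E'>0$. This proves (c). ∎

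## 4. Proof of Theorem A

Part 1 follows from (b), since $\Lambda>\Lambda/p$ when $p>1$. Part 2 follows from (a) and (b). Part 3 follows from (b) and (c), and the curve is simple because $\alpha_\lambda$ is strictly decreasing.

For part 4, the point $\Lambda/p$ lies in $J$, so the curve is even analytic there. By (b), $\alpha_{\Lambda/p}$ is positive if $p>1$ and zero if $p=1$.

For part 5, the solution at $\lambda=0$ is $(1,G[1])$, and the three expansions follow from analyticity at $0$. Also
$$E_0(\Omega)=\max_{w\in H}\Big(\int w-\frac12\|w\|^2\Big),$$
with the maximum attained at $G[1]\ge0$. Schwarz symmetrization sends a nonnegative function in $H$ to one in $H^1_0(\mathbb D)$ with the same integral and no larger Dirichlet integral (the Pólya–Szegő inequality [12]). This gives the classical Saint-Venant inequality $E_0(\Omega)\le E_0(\mathbb D)$.

Finally, $\mathbb D$ has radius $R=|B_1|^{-1/N}$, and on it $G[1]=(R^2-|x|^2)/(2N)$. The mean of $|x|^2$ over $\mathbb D$ is $NR^2/(N+2)$. Hence
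$$E_0(\mathbb D)=\frac{R^2}{4N}\Big(1-\frac N{N+2}\Big)=\frac{|B_1|^{-2/N}}{2N(N+2)}.$$
This completes the proof. ∎

**Remark.** The strict inequality $p<\frac N{N-2}$ was used only in Lemma 1. If $N\ge3$ and $p=\frac N{N-2}$, we still have $\kappa\ge\Lambda/p$, because $[w]\le\|w\|_{2p}$. Steps 1–4 then give existence, uniqueness, positivity, analyticity and (1) on $[0,\Lambda/p)$. This borderline exponent is excluded in [1, 4, 5].
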